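\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Twisted logarithmic forms and rational curves]
{Twisted logarithmic 1-forms and rational curves on surfaces of class VII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a surface in class VII$_0^+$. By a theorem of Dloussky, $S$ carries
a twisted logarithmic $1$-form with multiplier $\mu>1$ exactly when its cyclic
covering carries a Green function with the same multiplier, and $S$ is then a
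Kato surface. We give a short proof. On the cyclic covering of degree $m$, the
residues of the form define a divisor whose class has a bounded number of
non-zero coordinates in the Donaldson basis. Letting $m$ tend to infinity, we
find $b_2(S)$ rational curves among the poles. The argument treats all
multipliers $\mu\in\C^*$ at once.
\end{abstract}

\maketitle

\section{Introduction}

The class VII$_0^+$ consists of the minimal compact complex surfaces $S$ with
$b_1(S)=1$ and $n:=b_2(S)>0$. Those which contain a global spherical shell are
the Kato surfaces \cite{K77,D84}. Among the conditions known to produce a shell
are the existence of
\begin{itemize}
\item $n$ rational curves (Dloussky, Oeljeklaus and Toma \cite{DOT03}),
\item a Green function (Brunella \cite{Br14}),
\item a twisted logarithmic $1$-form (Dloussky \cite{D24}).
\end{itemize}
This article concerns the third condition, which has recently been applied to
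foliated surfaces in \cite{KS26}, and its relation with the second.

Let $\pi:\hat S\to S$ be the infinite cyclic covering and $\gamma$ a generator
of its group. For a divisor $D$ we put $\hat D=\pi^{-1}(D)$. A function or form
$\alpha$ on $\hat S$ has \emph{multiplier} $\mu\in\C^*$ if
$\gamma^*\alpha=\mu\alpha$. We identify it with a function or form on $S$ with
values in a flat line bundle $\cL_\mu$.

\begin{defn}
Let $D\neq0$ be a reduced divisor on $S$. A \emph{twisted logarithmic $1$-form}
with polar divisor $D$ is a section
$\theta\in H^0(S,\Omega^1(\log D)\otimes\cL_\mu)$ which has a pole along every
component of $D$. A \emph{Green function} with polar divisor $D$ is a
plurisubharmonic function $u:\hat S\to[-\infty,0)$ which has a multiplier
$\mu>0$, equals $-\infty$ on $\hat D$ and is pluriharmonic elsewhere.
\end{defn}

We reprove the following results of \cite{D24}; the full statement is
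Theorem \ref{main}.
\begin{enumerate}
\item If $S$ has a twisted logarithmic $1$-form, then $S$ is a Kato surface.
The multiplier is real, and it equals $1$ exactly when $S$ is an Enoki surface.
\item For a suitable $\gamma$, a number $\mu>1$ is the multiplier of such a
form if and only if it is the multiplier of a Green function.
\item This number is unique, and is an integer or a quadratic irrational. The
Green function is unique up to a positive factor.
\end{enumerate}

The proof in \cite{D24} starts from the description of the maximal divisor in
\cite{D21}. It shows, through a study of continuant polynomials, that the
Camacho--Sad indices of $\theta$ are negative. The theory of Lee classes of
\cite{AD23} then provides a potential and its sign, and Brunella's theorem
provides the shell. The converse goes through twisted vector fields, ramified
coverings and extension theorems for sections and forms. A proof that every
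surface in class VII$_0^+$ is a Kato surface has since been proposed in
\cite{OAI26} and reworked in \cite{Li26}. It constructs $n$ rational curves by
a long analysis of weighted Dolbeault complexes on $\hat S$, and concludes by
\cite{DOT03}.

We use none of these arguments, and we never have to determine the sign of a
residue or of a potential on an unknown surface. Here is the outline. Let $r$ be
the number of rational components of the polar divisor. The surface
$S_m=\hat S/\langle\gamma^m\rangle$ has a Donaldson basis with $mn$ elements.
All but at most $mr+1$ of them meet exactly one polar curve, and so are detected
by the divisor of residues. But the residue theorem makes the class of this
divisor a telescoping sum, which detects at most $N$ elements, with $N$
independent of $m$. Hence $mn\le mr+1+N$, and $r\ge n$. It then remains to
compare $\theta$ with the explicit forms of a Kato surface.

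Besides standard facts on surfaces and currents, we quote three results:
Donaldson's diagonalization theorem, the criterion of \cite{DOT03}
(Theorem \ref{DOT}), and the classical description of Kato surfaces
(Theorem \ref{kato}). The first and the last also underlie \cite{D24}. The
second takes the place of Brunella's theorem as the source of the shell. None of
the three statements involves twisted forms or Green functions.

Several ideas are borrowed. Deducing the existence of $n$ curves from a
holomorphic tensor is the strategy of \cite{DOT00,D06}. Computing with curves in
the Donaldson basis goes back to Nakamura \cite{N90}, and Lemma \ref{orthogonal}
is a weak form of the fact behind the formula $\sharp(C)-C^2=n$ for cycles
\cite{N90,D06}. Counting Donaldson classes on $S_m$ up to a bounded error is a
device of \cite{OAI26}. The explicit functions and forms of
Section \ref{sec:kato} and their uniqueness properties come from \cite{DO99}.
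What we add is the count by residues, that is, Proposition \ref{count} together
with Lemma \ref{bounded}.

\section{Counting the polar curves}\label{sec:count}

We first show the mechanism on one surface. We then prove an inequality for
divisors with complex coefficients, and apply it to the residues of a twisted
logarithmic $1$-form. The symbol $\equiv$ denotes equality of classes in
$H^2(\,\cdot\,,\C)$. Rational curves may be singular.

\subsection{A first example}

\begin{example}
Take an intermediate Kato surface with $n=2$. It contains a nodal curve $A$ with
$A^2=-1$ and a $(-2)$-curve $T$, and the multiplier is $2$. The covering $S_m$
has a Donaldson basis $e_j,f_j$, $j\in\Z/m\Z$, in which the curves over $A$ and
$T$ are
\[
A_j\equiv e_j-f_j-e_{j+1},\qquad T_j\equiv f_j-e_{j+1}.
\]
The residues over $m$ consecutive periods of $\hat S$ give the divisor
\[
\sum_{j=0}^{m-1}2^j(A_j+T_j)\equiv\sum_{j=0}^{m-1}\bigl(2^je_j-2^{j+1}e_{j+1}\bigr)
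=(1-2^m)\,e_0 .
\]
It involves all $2m$ curves, but its class has only one non-zero coordinate.
\end{example}

\subsection{Numerical part}

Let $S$ be in class VII$_0^+$, with canonical bundle $K$. Recall from
\cite{BHPV} that $S$ has Kodaira dimension $-\infty$, that
\[
H^0(S,\Omega^1)=H^2(S,\cO)=0,\qquad \chi(\cO_S)=0,\qquad K^2=-n,
\]
and that the intersection form is negative definite. By Donaldson's theorem
\cite{Don87}, a definite intersection form of a closed oriented smooth
$4$-manifold is diagonalizable over $\Z$. So $H^2(S,\Z)/\mathrm{Tors}$ has a
basis $e_1,\dots,e_n$ with $e_i\cdot e_j=-\delta_{ij}$. The coordinates of $K$
are odd, since $K$ is characteristic, and their squares add up to $n$. We may
therefore choose the signs so that
\[
K\equiv e_1+\dots+e_n .
\]
This is the \emph{Donaldson basis}. We write $e_J=\sum_{i\in J}e_i$. For an
effective divisor $B$, the adjunction formula becomes
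\begin{equation}\label{adj}
\chi(\cO_B)=-\frac{B^2+K\cdot B}{2}=\sum_{i=1}^n\frac{x_i(x_i-1)}2,
\qquad x_i=B\cdot e_i ,
\end{equation}
a sum of non-negative integers.

\begin{lem}\label{basic}
\begin{enumerate}
\item Every curve $A$ satisfies $K\cdot A\ge0$. A line bundle of class $e_J$
with $J\ne\emptyset$ has no non-zero section.
\item If $A$ is an irreducible curve and $A\cdot e_i<0$, then $A$ is rational
and $i$ is the only such index.
\item If $B\ge0$ and $\chi(\cO_B)\le0$, then $\chi(\cO_B)=0$, every $B\cdot e_i$
is $0$ or $1$, and $K+B\equiv e_J$ with $J=\{i: B\cdot e_i=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
An irreducible curve with $K\cdot A<0$ has a non-zero class, so $A^2<0$. By
adjunction it is a $(-1)$-curve, which minimality excludes. Since
$K\cdot e_J=-|J|$, this proves (1). Assertions (2) and (3) are read off from
\eqref{adj}, using $\chi(\cO_A)=1-p_a(A)\le1$ for (2).
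\end{proof}

\begin{lem}\label{orthogonal}
Let $D\ne0$ be a reduced divisor with $\chi(\cO_D)=0$. At most one $e_i$ is
orthogonal to all the irreducible components of $D$.
\end{lem}

\begin{proof}
Suppose that $e_1$ and $e_2$ both are. Then $K+D\equiv e_J$ with $1,2\in J$. By
Lemma \ref{basic}(1) and Serre duality $H^2(S,\cO(-D))=0$, so
$H^1(S,\cO)\to H^1(D,\cO_D)$ is onto.

As $H^2(S,\cO)=0$, there is a line bundle $E$ of class $e_1$. It has degree $0$
on each component of $D$, so $E|_D$ is the exponential of an element of
$H^1(D,\cO_D)$. After twisting $E$ by the exponential of an element of
$H^1(S,\cO)$, we may thus assume that $E|_D\simeq\cO_D$.

The classes of $E$, $K-E$ and $K+D-E$ are non-empty sums of distinct $e_i$.
Lemma \ref{basic}(1) and Serre duality give
\[
H^0(E)=H^2(E)=H^2(E(-D))=0 .
\]
By Riemann--Roch, $\chi(E)=\frac12(e_1^2-K\cdot e_1)=0$, so $H^1(E)=0$ too. The
exact sequence
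\[
H^1(E)\longrightarrow H^1(\cO_D)\longrightarrow H^2(E(-D))
\]
now gives $h^1(\cO_D)=0$. But $h^1(\cO_D)=h^0(\cO_D)>0$.
\end{proof}

For a class $x\in H^2(S,\C)$, let $w(x)$ be the number of indices $i$ with
$x\cdot e_i\neq0$.

\begin{prop}\label{count}
Let $D\ne0$ be a reduced divisor with $\chi(\cO_D)=0$ and with $r$ rational
components. If $R$ is a divisor with complex coefficients whose support is
exactly $D$, then
\[
n\le r+1+w(R).
\]
\end{prop}

\begin{proof}
By Lemma \ref{basic}(2), at most $r$ of the $e_i$ are negative on some component
of $D$. By Lemma \ref{orthogonal}, at most one is zero on all components. Let
$e_i$ be any of the others. Since $D\cdot e_i\le1$, it has intersection number
$1$ with one component and $0$ with the rest. So $R\cdot e_i$ is the coefficient
of that component in $R$, which is not zero.
\end{proof}

\subsection{Geometric part}

Let $\theta$ be a twisted logarithmic $1$-form with polar divisor $D$ and
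arbitrary multiplier $\mu\in\C^*$. Reduced curves on $S$ have normal crossings
\cite[\S2]{N84}. Locally on $\hat S$,
\begin{equation}\label{local}
\theta=\sum_i g_i\,\frac{df_i}{f_i}+\eta ,
\end{equation}
where the $f_i$ define the branches of $\hat D$ and $g_i$, $\eta$ are
holomorphic. The residues $g_i|_{\{f_i=0\}}$ form a non-zero section of
$\cL_\mu$ on the normalization of each component of $D$. This section vanishes
nowhere, because $\cL_\mu$ has degree $0$.

\begin{lem}\label{closed}
The form $\theta$ is closed outside $\hat D$. Its residue along each irreducible
component $A$ of $\hat D$ is a constant $a_A\neq0$, and $a_{\gamma A}=\mu a_A$.
In the sense of currents on $\hat S$,
\begin{equation}\label{residue}
d\theta=2\pi i\,R,\qquad R:=\sum_A a_A\,A .
\end{equation}
In particular $R\cdot C=0$ for every compact curve $C\subset\hat S$.
\end{lem}

\begin{proof}
The components of $\hat D$ over a rational curve are compact, so their residues
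are constant. By \eqref{local}, the meromorphic form $d\theta$ has no pole along
them. It is therefore a section of $K(B)\otimes\cL_\mu$, where $B=\sum B_j$ is
the sum, possibly zero, of the non-rational components of $D$. By \eqref{adj}
each $B_j$ has arithmetic genus at most $1$, so it is a smooth elliptic curve.
Hence $\chi(\cO_B)=-\sum_{j<l}B_j\cdot B_l\le0$. By Lemma \ref{basic}(3), the
$B_j$ are disjoint and $K+B\equiv e_J$ for some $J$.

Suppose that this section is not zero. Then $J=\emptyset$, that is,
$B\equiv-K$. An irreducible curve $A\not\subset B$ has
$A\cdot B=-K\cdot A\le0$, so it does not meet $B$. Near $B=\{f=0\}$ we thus have
$f\theta=g\,df+f\eta$ with $g$ nowhere zero. So the $B_j$ are leaves of a
foliation which is regular along them, and $B^2=0$ by the Camacho--Sad formula
\cite{CS82}. This contradicts $B^2=K^2=-n$.

Thus $\theta$ is closed, and \eqref{local} shows that all its residues are
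constant. The relation $a_{\gamma A}=\mu a_A$ follows from
$\gamma^*\theta=\mu\theta$. Locally $\theta$ differs from $\sum a_i\,df_i/f_i$
by a closed holomorphic form, so \eqref{residue} is the Poincar\'e--Lelong
formula.
\end{proof}

\begin{lem}\label{notree}
The polar divisor satisfies $\chi(\cO_D)=0$.
\end{lem}

\begin{proof}
Otherwise, by \eqref{adj}, some connected component $T$ of $D$ has
$\chi(\cO_T)>0$, and so is a tree of smooth rational curves. Being simply
connected, $T$ lifts isomorphically to a connected component of $\hat D$. By
Lemma \ref{closed}, the residues on this lift form a non-zero vector in the
kernel of the intersection matrix of $T$. So there is a non-zero integral
divisor $Q-Q'$ of square $0$, where $Q,Q'\ge0$ are supported on $T$ and have no
common component. Say $Q\ne0$. The three terms of $Q^2+Q'^2-2\,Q\cdot Q'$ are
non-positive, hence $Q^2=0$ and $Q\equiv0$.

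From $K\cdot Q=0$ we get $K\cdot A=0$ for every component $A$ of $Q$. Then
$A^2=-2$, so $A\equiv e_i-e_j$ for some $i\ne j$. Since $Q\equiv0$, another
component has a class of the form $e_j-e_l$. Continuing until an index repeats,
we find distinct components whose sum $B$ satisfies $B\equiv0$, and so
$\chi(\cO_B)=0$. But $B$ is a non-empty disjoint union of trees, so
$\chi(\cO_B)>0$.
\end{proof}

For $m\ge1$, let $p_m:\hat S\to S_m=\hat S/\langle\gamma^m\rangle$ be the
projection and let $D_m\subset S_m$ be the preimage of $D$. As a finite
unramified covering of $S$, the surface $S_m$ is non-K\"ahler and has Kodaira
dimension $-\infty$, so $b_1(S_m)=1$. Comparing Euler numbers gives
$b_2(S_m)=mn$. Its canonical bundle is the pull-back of $K$, hence non-negative
on curves, so $S_m$ is minimal. Thus $S_m$ is in class VII$_0^+$, and we compute
$w$ in its own Donaldson basis.

\begin{lem}\label{bounded}
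There is an integer $N$ such that, for infinitely many $m$, the curve $D_m$ is
the exact support of a divisor $R_m$ with complex coefficients and
$w(R_m)\le N$.
\end{lem}

\begin{proof}
If $\mu$ is a root of unity, take any $m$ with $\mu^m=1$. Then $\theta$ and $R$
descend to $S_m$, and the divisor $R_m$ so obtained has class $0$ by
\eqref{residue}.

Suppose that $\mu$ is not a root of unity. Since $a_{\gamma A}=\mu a_A\ne0$, the
deck group permutes the irreducible components of $\hat D$ freely. Each of them
therefore has degree one over its image in $S$, and is compact. Let $t$ be the
operator $\mu\gamma_*$ on currents, so that $t\theta=\theta$ and $tR=R$. Choose
one component in each orbit, and let $R_0$ be the corresponding finite part of
$R$. Then $R=\sum_{j\in\Z}t^jR_0$, and the divisor
\[
R_m:=p_{m*}\bigl(R_0+tR_0+\dots+t^{m-1}R_0\bigr)
\]
has support exactly $D_m$.

Choose $\psi\in C_c^\infty(\hat S)$ with $\sum_{j\in\Z}\psi\circ\gamma^{j}=1$.
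The current $W=R_0-\frac1{2\pi i}\,d(\psi\theta)$ is closed and has compact
support, and $\sum_{j\in\Z}t^jW=0$ by \eqref{residue}. Put
\[
Z:=\sum_{j\ge0}t^jW=-\sum_{j<0}t^jW .
\]
The supports of $t^jW$ and $t^lW$ meet for only finitely many pairs $j\ge0>l$.
So the closed current $Z$ has compact support, and defines a class
$z\in H_2(\hat S,\C)$. From $Z-tZ=W$ we get $[R_0]=(1-t)z$. The sum defining
$R_m$ therefore telescopes, and since $p_m\circ\gamma^m=p_m$,
\[
[R_m]=p_{m*}(1-t^m)z=(1-\mu^m)\,p_{m*}z .
\]

Write $z$ as a complex linear combination of the classes of finitely many
compact integral cycles $z_1,\dots,z_s$. For large $m$, the map $p_m$ is
injective on a neighbourhood of these cycles, so $(p_{m*}z_l)^2=z_l^2$. An
integral class $x$ on $S_m$ satisfies $w(x)\le\sum_i(x\cdot e_i)^2=|x^2|$. Hence
$w(R_m)\le N:=\sum_l|z_l^2|$.
\end{proof}

We can now apply the following criterion.

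\begin{thm}[{\cite[Main Theorem]{DOT03}}; for the bound see \cite{N84}]\label{DOT}
A surface $S$ in class VII$_0^+$ contains at most $b_2(S)$ rational curves. If
it contains $b_2(S)$ of them, it is a Kato surface.
\end{thm}

\begin{thm}\label{curves}
Let $S$ be in class VII$_0^+$ and let $\theta$ be a twisted logarithmic $1$-form
with any multiplier $\mu\in\C^*$. Then the polar divisor of $\theta$ has
$b_2(S)$ rational components. Consequently it contains all the rational curves
of $S$, and $S$ is a Kato surface.
\end{thm}

\begin{proof}
Let $r$ be the number of rational components of $D$. Then $D_m$ has at most $mr$
rational components, and $\chi(\cO_{D_m})=m\chi(\cO_D)=0$ by
Lemma \ref{notree}. Proposition \ref{count} on $S_m$ and Lemma \ref{bounded}
give
\[
mn\le mr+1+N
\]
for infinitely many $m$. So $r\ge n$, and Theorem \ref{DOT} applies.
\end{proof}

\section{Multipliers of Kato surfaces}\label{sec:kato}

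We recall what we need about the curves and the contracting germ of a Kato
surface.

\begin{thm}[\cite{D84,DO99,Fav00}]\label{kato}
Let $S$ be a Kato surface. For one of the two generators $\gamma$, there are
\begin{itemize}
\item an open set $U\subset\hat S$ with $\gamma(U)\subset U$ and
$\bigcup_{j\ge0}\gamma^{-j}(U)=\hat S$,
\item a neighbourhood $V$ of $0$ in the unit bidisc and a holomorphic map
$F:V\to V$,
\item a holomorphic map $q:U\to V$, which is an isomorphism over
$V\setminus\{0\}$ and satisfies $q\circ\gamma=F\circ q$,
\end{itemize}
such that one of the following holds.
\begin{enumerate}
\item \emph{Enoki surfaces.} The rational curves of $S$ meet no other curve.
Their preimage is a chain $(A_j)_{j\in\Z}$ of $(-2)$-curves, with
$\gamma A_j=A_{j+n}$.
\item \emph{Intermediate surfaces.} The curves of $S$ form a cycle with at least
one tree attached, and $F(z_1,z_2)=(\ast,z_2^k)$ for an integer $k\ge2$.
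\item \emph{Inoue--Hirzebruch surfaces.}
$F(z_1,z_2)=(z_1^az_2^b,z_1^cz_2^d)$, where the matrix of exponents lies in
$GL_2(\Z)$ and has non-negative entries. Its eigenvalues are quadratic
irrationals $\lambda_1>1$ and $\lambda_2=(ad-bc)/\lambda_1$.
\end{enumerate}
In cases (2) and (3), all the curves of $S$ are rational and their intersection
matrix is negative definite.
\end{thm}

On a Kato surface we always use this generator. A function or form $\alpha$ on
$V$ with $F^*\alpha=\lambda\alpha$ gives one on $\hat S$ with multiplier
$\lambda$, equal to $\lambda^{-j}(q\circ\gamma^j)^*\alpha$ on $\gamma^{-j}(U)$.
We apply this as in \cite{DO99}.

In case (2), put $\lambda_1=k$. The function $\log|z_2|$ gives a Green function
$G$ with multiplier $\lambda_1$.

In case (3), let $(a_i,b_i)$ be a real eigenvector of the transposed matrix for
the eigenvalue $\lambda_i$. By the Perron--Frobenius theorem we may take
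$a_1,b_1>0$, and we have $a_2b_2<0$. The function $a_1\log|z_1|+b_1\log|z_2|$
gives a Green function $G$ with multiplier $\lambda_1$. The form
$a_2\,dz_1/z_1+b_2\,dz_2/z_2$ gives a twisted logarithmic $1$-form $\theta_2$
with multiplier $\lambda_2$, which has residues of both signs.

In both cases $\theta_1:=2\partial G$ is a twisted logarithmic $1$-form with
multiplier $\lambda_1$ and positive residues. In case (3) we have
$\theta_1\wedge\theta_2\ne0$.

\begin{prop}\label{forms}
Let $\theta$ be a twisted logarithmic $1$-form with multiplier $\mu$ on a Kato
surface $S$.
\begin{enumerate}
\item If $S$ is an Enoki surface, then $\mu=1$.
\item If $S$ is intermediate, then $\theta\in\C^*\theta_1$ and $\mu=k$.
\item If $S$ is an Inoue--Hirzebruch surface, then $\theta\in\C^*\theta_i$ and
$\mu=\lambda_i$ for $i=1$ or $i=2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Theorem \ref{curves}, $\theta$ has a residue $\rho_j\neq0$ along each
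$A_j$. The relation $R\cdot A_j=0$ reads $\rho_{j-1}-2\rho_j+\rho_{j+1}=0$. So
$(\rho_j)$ is a non-zero arithmetic progression with $\rho_{j+n}=\mu\rho_j$,
which forces $\mu=1$.

In the two other cases, every meromorphic function $h\neq0$ on $\hat S$ which
has a multiplier is constant. Indeed, $h$ is a meromorphic section of a flat
bundle on $S$. Its divisor has square $0$, so it is zero by negative
definiteness. Then $dh/h$ belongs to $H^0(S,\Omega^1)=0$.

(2) By Theorem \ref{curves}, the polar divisor of both $\theta$ and $\theta_1$
is the sum $D$ of all the curves. Hence $\theta\wedge\theta_1$ is a section of
$K(D)\otimes\cL_{\mu k}$, and $K+D\equiv e_J$ by Lemmas \ref{notree} and
\ref{basic}(3). A curve $A$ at the tip of a tree has $(K+D)\cdot A=-2+1\neq0$,
so $J\ne\emptyset$. By Lemma \ref{basic}(1), $\theta\wedge\theta_1=0$. Thus
$\theta=h\theta_1$ with $h$ meromorphic of multiplier $\mu/k$, and $h$ is
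constant.

(3) Write $\theta=h_1\theta_1+h_2\theta_2$ with $h_1,h_2$ meromorphic. Then
$h_i$ has multiplier $\mu/\lambda_i$. So $h_i$ is constant, and it is zero
unless $\mu=\lambda_i$. Since $\lambda_1\ne\lambda_2$, exactly one $h_i$ is
non-zero.
\end{proof}

\section{Twisted logarithmic 1-forms and Green functions}

The passage from a Green function to a form is local.

\begin{lem}\label{green}
If $u$ is a Green function, then $2\partial u$ is a twisted logarithmic $1$-form
with the same multiplier and the same polar divisor, and its residues are
positive.
\end{lem}

\begin{proof}
The closed positive current $\frac i\pi\partial\bar\partial u$ is supported on
the curve $\hat D$. By the support theorem \cite[Ch.~III, \S2]{Dem}, it is a sum
$\sum c_AA$ over the components of $\hat D$, with constants $c_A\ge0$. By the
Poincar\'e--Lelong formula we can write locally
\[
u=\sum_i c_i\log|f_i|+v,\qquad
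2\partial u=\sum_i c_i\frac{df_i}{f_i}+2\partial v ,
\]
with $v$ pluriharmonic, so that $\partial v$ is holomorphic. Since $u=-\infty$
on $\hat D$, every $c_A$ is positive. Finally $u\circ\gamma=\mu u$ implies
$\gamma^*\partial u=\mu\,\partial u$.
\end{proof}

\begin{thm}[Dloussky {\cite[Theorem 4.2]{D24}}]\label{main}
Let $S$ be in class VII$_0^+$. If $S$ is a Kato surface, let $\gamma$ be the
generator of Theorem \ref{kato}; otherwise let $\gamma$ be either generator. For
every real $\mu>1$, the following are equivalent:
\begin{itemize}
\item[(a)] there is a twisted logarithmic $1$-form $\theta$ with multiplier
$\mu$;
\item[(b)] there is a Green function $u$ with multiplier $\mu$.
\end{itemize}
When they hold:
\begin{enumerate}
\item $S$ is a Kato surface and $\mu$ is determined by $S$. Either $S$ is
intermediate and $\mu$ is an integer, or $S$ is an Inoue--Hirzebruch surface and
$\mu$ is a quadratic irrational.
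\item Every Green function on $\hat S$ is a positive multiple of $u$, and
$\theta$ is a constant multiple of $\partial u$. Their common polar divisor is
the sum of all the curves of $S$.
\end{enumerate}
Moreover, if $S$ has a twisted logarithmic $1$-form with any multiplier
$\mu\in\C^*$, then $S$ is a Kato surface, $\mu$ is real, and $\mu=1$ if and only
if $S$ is an Enoki surface. Unless $S$ is an Inoue--Hirzebruch surface, $\mu$ is
unique and $\mu\ge1$.
\end{thm}

\begin{proof}
The assertions on arbitrary multipliers follow from Theorem \ref{curves} and
Proposition \ref{forms}. Lemma \ref{green} shows that (b) implies (a).

Assume (a). By Theorem \ref{curves}, $S$ is a Kato surface. Since $\mu>1$ and
$|\lambda_2|<1$, Proposition \ref{forms} shows that $S$ is not an Enoki surface,
that $\mu=\lambda_1$ and that $\theta\in\C^*\partial G$. So $G$ satisfies (b),
and (1) holds.

Now let $u$ be any Green function on $\hat S$. The residues of $2\partial u$ are
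positive, so this form is not a multiple of $\theta_2$. By
Proposition \ref{forms}, $\partial u=c\,\partial G$ for a constant $c$, and $u$
has multiplier $\lambda_1$. Comparing residues gives $c>0$. The real function
$u-cG$ is then constant on the connected set $\hat S\setminus\hat D$. As it has
multiplier $\lambda_1\ne1$, it is zero. Together with Theorem \ref{curves}, this
proves (2).
\end{proof}

\begin{rem}
We add three comments on the formulation.

(i) In \cite{D24}, condition (b) is also expressed through a negative function
$\tau$ on $S$ with $d_\beta d^c_\beta\tau\ge0$. To pass from one form to the
other, take a smooth $f$ on $\hat S$ with $f\circ\gamma=f-\log\mu$, and put
$\beta=df$ and $\tau=e^fu$. Both descend to $S$, and
$d_\beta d_\beta^c\tau=e^f\,dd^cu$.

(ii) As in \cite{D24}, the generator has to be chosen. On an Inoue--Hirzebruch
surface with $\lambda_2=1/\lambda_1$, the form $\theta_2$ has multiplier
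$\lambda_1>1$ with respect to $\gamma^{-1}$, but no Green function does.

(iii) The hypothesis $D\neq0$ has to mean that $\theta$ really has a pole,
because Enoki surfaces carry twisted holomorphic $1$-forms with multipliers
other than $1$.
\end{rem}

\end{document}
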